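\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathbf{F}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\kb}{\bar{k}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pau}[1]{[\![#1]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Sparse representatives for all finite subgroups of the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

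\begin{abstract}\noindent
The Nottingham group over a perfect field $k$ of characteristic $p$ consists of the power series $t+a_2t^2+\cdots$ over $k$, under composition. A series is sparse if the number of its nonzero terms of degree at most $T$ is bounded by a power of $\log T$. Byszewski, Cornelissen and Tijsma described some conjugacy classes of elements of order $4$ and $8$ over $\F_2$ by automata, found sparse series of order $2$ and depth $2^\mu\pm1$, and asked whether every element of finite order is conjugate to a sparse series.

We show that the answer is yes, for every $p$ and for whole groups: every finite subgroup of $\Aut(k\pau{t})$ is conjugate to a group of sparse algebraic series. Over a finite field, every conjugacy class of elements of finite order therefore has a representative given by a sparse automaton, and hence by a closed formula. We write out such formulas for (a) all classes of order $p$, and (b) order $4$ and break sequence $(1,2^\mu+1)$. We also prove that an element of order $2$ over $\F_2$ has an algebraic conjugate with $O(\log T)$ terms only if its depth is $2^\mu-1$.
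\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider the following power series over the field with two elements:
\begin{equation}\label{eleven}
\sigma(t)=t\,\Big(\sum_{j\geq0}t^{11(512^j-1)/511}\Big)^{93}=t+t^{12}+t^{45}+\cdots.
\end{equation}
It satisfies $\sigma(\sigma(t))=t$. It also has very few terms: raising to a power of $2$ only spreads out the exponents, and $93$ is a sum of five powers of $2$, so there are $O((\log T)^5)$ terms of degree at most $T$. The subject of this paper is \emph{the description of series of finite compositional order by formulas of this kind}. We will see that such a formula always exists after a change of variable.

\subsection{Connections}
Let $k$ be a perfect field of characteristic $p>0$. We identify the group $\Aut(k\pau{t})$ of $k$-algebra automorphisms with the set of series $a_1t+a_2t^2+\cdots$, $a_1\neq0$, under composition. The \emph{Nottingham group} $\No(k)$ is the subgroup where $a_1=1$. Every finite $p$-group embeds in it \cite{Camina}. The finite subgroups of $\Aut(k\pau{t})$ are the Galois groups of totally ramified extensions of Laurent series fields over $k$, so they also describe the local action of a finite group at a fixed point on a curve. Conjugating such a subgroup amounts to choosing a different uniformiser.

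\begin{definition}
The \emph{depth} of $\sigma\in\No(k)$ is $\operatorname{ord}_t(\sigma-t)-1$. If $\sigma$ has order $p^n$, its (lower) \emph{break sequence} lists the depths of $\sigma,\sigma^{\circ p},\dots,\sigma^{\circ p^{n-1}}$. A Laurent series has \emph{rank at most $\nu$} if it has $O((\log T)^\nu)$ nonzero terms of degree at most $T$, and it is \emph{sparse} if this holds for some $\nu$.
\end{definition}

If $k$ is finite, a series is algebraic over $k(t)$ exactly when a finite automaton produces its coefficients \cite{Christol}. If it is algebraic and of rank at most $\nu$, then the set of exponents with a given nonzero coefficient is a finite disjoint union of sets described in base $p$ as
\begin{equation}\label{simple}
\{\,v_\nu w_\nu^{\ell_\nu}\cdots v_1w_1^{\ell_1}v_0 : \ell_1,\dots,\ell_\nu\geq0\,\},
\end{equation}
for fixed, possibly empty, words $v_i,w_i$ (\cite{SYZS}; see \cite[\S10.1]{BCT}). This is the notion of a \emph{closed formula} proposed in \cite{BCT}.

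\subsection{Review of previous work}
By a theorem of Klopsch \cite{Klopsch} (see \cite{BCPS} for perfect fields), the conjugacy classes of elements of order $p$ in $\No(k)$ are represented, without repetition, by
\begin{equation}\label{klopsch}
\kappa_{N,a}:=t(1-at^N)^{-1/N}=t+\tfrac aN\,t^{N+1}+\cdots\qquad(p\nmid N,\ a\in k^*).
\end{equation}
These series are not sparse. Lubin \cite{Lubin} classified elements of order $p^n$ over finite fields in terms of characters. The theory of Harbater--Katz--Gabber covers shows that every finite subgroup is conjugate to a group of algebraic series; see \cite{BCPS}. Formulas for series of order $4$ and break sequence $(1,3)$ were found by Jean, by Chinburg and Symonds \cite{CS}, and by Scherr and Zieve; see \cite[\S1.2]{BCT}.

The closest work is that of Byszewski, Cornelissen and Tijsma \cite{BCT}, over $\F_2$. They gave automata for the classes of order $4$ with break sequence $(1,m)$, $m<10$, for the classes of order $8$ with break sequence $(1,3,11)$, and for a Klein four-group. They obtained sparse representatives in two cases: order $4$ with break sequence $(1,3)$, and order $2$ with depth $2^\mu\pm1$. In \cite[\S1.5]{BCT} they ask whether every element of finite order in $\No(\F_2)$ is conjugate to a sparse series, and single out order $2$ and depth $11$ as the first open case. Keating \cite{Keating} subsequently found automata for minimally ramified nonabelian subgroups of order $8$ in $\No(\F_4)$. He notes that all known formulas for elements of order $p^n$ with $n\geq2$ have $p^n=4$.

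\subsection{The method of construction}
Albayrak and Bell \cite{AB} showed that sparse algebraic series are those obtained from fractional powers of the variable by Artin--Schreier equations, with no branch points or poles away from $0$ and $\infty$. Given a finite group $G$ acting on $K=k\lau{t}$, we proceed as follows.
\begin{enumerate}
\item Fix a uniformiser $z$ of the fixed field of the wild part of $G$. Call $x\in K$ \emph{admissible} if $x$ is obtained from $z$ by Artin--Schreier equations, and $z$ is obtained in the same way from a fractional power of $x$.
\item Show that if an intermediate field has one admissible uniformiser, then such uniformisers are dense.
\item Use density to bring the next extension of degree $p$ into the form $y^p-y=ax^{-m}$ with $x$ admissible, and write down an admissible uniformiser for it. Repeat until $K$ is reached.
\item Move all branch points and poles to $0$ and $\infty$ by a polynomial change of variable.
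\end{enumerate}
Steps (2) and (3) both rest on the equation $s^N=c\,r(1-r)^{q-1}$, where $q$ is a power of $p$. We choose $q$ in a suitable residue class, so that the fractional powers needed at earlier stages are not lost.

\subsection{Results}
Our main result answers the question from \cite{BCT} in every characteristic, and for all elements of a finite group at once.

\begin{theorem}[Thm.~\ref{main} \& Cor.~\ref{closed}]
Let $k$ be a perfect field of characteristic $p$. For every finite subgroup $G$ of $\Aut(k\pau{t})$ there is $\chi\in\No(k)$ such that all the series $\chi\circ\sigma\circ\chi^{\circ-1}$, $\sigma\in G$, are algebraic and sparse. In particular, if $k$ is finite, then every conjugacy class of elements of finite order in $\No(k)$, whatever its order and break sequence, contains an automatic series with a closed formula.
\end{theorem}

The proof is constructive. In two infinite families we can give a short formula.

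\begin{theorem}[Prop.~\ref{orderp}]
Let $p\nmid m$ and $a\in k^*$. Let $q>1$ be a power of $p$ with $pq\equiv1 \bmod m(p-1)$, and put $Q=(q-1)/(p-1)$ and $e=(pq-1)/(m(p-1))$. Every element $t+at^{m+1}+\cdots$ of order $p$ in $\No(k)$ is conjugate to the sparse series
\begin{equation}\label{formp}
t\,\Big(\sum_{i=0}^{p-2}w^i\theta^{iQ+1}\Big)^{e},\qquad\text{where } w=mat^m \text{ and } \theta=\sum_{j\geq0}w^{(q^j-1)/Q}.
\end{equation}
\end{theorem}

The series \eqref{eleven} is the case $p=2$, $m=11$, $q=512$. The next family includes the break sequences $(1,5)$ and $(1,9)$, for which \cite{BCT} gives non-sparse automata with $13$ and $110$ states.

\begin{theorem}[Prop.~\ref{suzuki}]
For $\mu\geq1$, put $b=2^\mu$ and $q=2^{2\mu-1}$. The series
\begin{equation}\label{form4}
\frac{t+Z+W}{1+t+W},\qquad\text{where } Z=\sum_{i\geq0}\big(t^{b+1}+t^{b+q}\big)^{q^i} \text{ and } W=tZ+t^{b+2}+Z^b,
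\end{equation}
is a sparse element of $\No(\F_2)$ of order $4$ and break sequence $(1,2^\mu+1)$. For $\mu\geq2$, it represents the only conjugacy class with this break sequence.
\end{theorem}

Finally, one cannot replace `sparse' by `of rank one' in the main theorem.

\begin{theorem}[Prop.~\ref{rankone}]
An element of order $2$ in $\No(\F_2)$ is conjugate to an algebraic series of rank at most $1$ if and only if its depth is $2^\mu-1$ for some $\mu\geq1$.
\end{theorem}

\subsection{Some open problems}
\begin{itemize}
\item We do not determine the least rank in a general conjugacy class. For order $2$ and depth $11$, our results place the least rank of an algebraic representative between $2$ and $5$. Is this least rank unbounded as the depth varies?
\item The general construction uses very large powers of $p$, and we prove no useful bound on the size of the resulting automata. How few states can a sparse representative have?
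\end{itemize}

\begin{notation}
Throughout, $k$ is perfect of characteristic $p$, $\kb$ is an algebraic closure of $k$, $K=k\lau{t}$, and $C$ is an algebraic closure of $\kb\lau{t}$. A series $\sigma\in\Aut(k\pau{t})$ acts on $K$ by $f\mapsto f\circ\sigma$. If $\chi$ is a uniformiser of $K$, then $\chi\circ\sigma\circ\chi^{\circ-1}$ is the expansion of $\chi\circ\sigma$ in powers of $\chi$. Roots of series with constant term $1$ are taken with constant term $1$.
\end{notation}

\section{Detailed method: sparseness after a change of variable}

\subsection{Artin--Schreier closures}
Call a subfield of $C$ \emph{closed} if it contains $\kb$, and contains $y$ whenever it contains $y^p-y$.

\begin{definition}
For $x\in C\setminus\kb$ and $n\geq1$ prime to $p$, let $\Omega_n(x)$ be the smallest closed field containing an $n$-th root of $x$. Let $\Omega_\infty(x)$ be the union of these fields over all such $n$.
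\end{definition}

The union is directed, so $\Omega_\infty(x)$ is closed as well. We will use the following facts.
\begin{itemize}
\item[(a)] A closed field that contains $x^{1/n}$ contains $\Omega_n(x)$.
\item[(b)] $\Omega_n(x)$ is the union of the finite Galois extensions of $\kb(x^{1/n})$ of $p$-power degree.
\item[(c)] If $L\in\kb[X]$ is a separable additive polynomial and $L(y)$ lies in a closed field, then so does $y$.
\end{itemize}
Fact (a) is the definition. Fact (b) holds because Galois $p$-extensions are towers of Artin--Schreier extensions, and the Galois closure of such a tower is a $p$-extension. For (c), adjoining $y$ gives a Galois extension whose group embeds in the $p$-group $\ker L$, and a closed field has no nontrivial Galois $p$-extension.

\subsection{A criterion for sparseness}
Sparse Laurent series form a ring, since the support of a product lies in the sum of the supports. The next lemma is, for $\kb=\bar\F_p$, part of \cite[Thm.~1.1(b)]{AB}. We give a proof that works for every $\kb$.

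\begin{lemma}\label{criterion}
Let $E\subset\kb\lau{w}\cap\Omega_1(w)$ be a finite extension of $\kb(w)$ that is unramified outside $0$ and $\infty$. Then every element of $E$ that is integral over $\kb[w,w^{-1}]$ is a sparse series in $w$.
\end{lemma}

\begin{proof}
By (b), $E$ lies in a finite Galois $p$-extension of $\kb(w)$. Subgroups of finite $p$-groups are subnormal, so there is a tower $\kb(w)=E_0\subset\dots\subset E_l=E$ of cyclic extensions of degree $p$. Let $R_i$ be the integral closure of $R_0=\kb[w,w^{-1}]$ in $E_i$. We show by induction that $R_i$ consists of sparse series; this is clear for $R_0$.

Let $\gamma$ generate the Galois group of $E_{i+1}/E_i$. Since $R_{i+1}/R_i$ is unramified, some $c\in R_{i+1}$ has trace $1$. Then $y=-\sum_{j=0}^{p-1}j\gamma^j(c)$ satisfies $\gamma(y)=y+1$, so $f=y^p-y$ lies in $R_i$. The polynomial $X^p-X-f$ has unit discriminant, and hence $R_{i+1}=R_i[y]$.

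Let $y_+$ and $f_+$ be the sums of the terms of positive degree in $y$ and $f$. Then $y_+^p-y_+=f_+$, so $y_+=-\sum_{j\geq0}f_+^{p^j}$. Only $O(\log T)$ summands contribute in degree at most $T$. So if $f$ has rank at most $\nu$, then $y$ has rank at most $\nu+1$.
\end{proof}

\subsection{Removing branch points and poles}
The conditions on ramification and integrality can always be arranged. Collapsing a finite set of points by an additive polynomial is a familiar device from Belyi-type theorems in characteristic $p$; compare \cite{Kedlaya}. We use it in the form of a sub-linearised polynomial, in the sense of \cite{CHH}.

\begin{proposition}\label{belyi}
Let $x$ be a uniformiser of $K$, let $f_1,\dots,f_l\in K\cap\Omega_\infty(x)$, and let $M\geq2$. There is $h\in k[X]$ with $h\equiv X\bmod X^M$ such that each $f_i$ is an algebraic and sparse series in $s=h(x)$.
\end{proposition}

\begin{proof}
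Choose $n$ with all $f_i\in\Omega_n(x)$, and put $u=x^{1/n}$ and $E=\kb(u,f_1,\dots,f_l)\subset\kb\lau{u}$. The extension $E/\kb(u)$ is finite and separable by (b). Let $\Sigma\subset\kb$ be the finite set of values of $u$ above which $E$ is ramified or some $f_i$ has a pole.

Choose a power $q$ of $p$ with $q\equiv1\bmod n$ and $(q-1)/n\geq M$. Let $V\subset\kb$ be the $\F_q$-span of the $k$-conjugates of the elements of $\Sigma$. It is finite and Galois stable, so
\[
L(U)=U\prod_{v\in V\setminus\{0\}}(1-U/v)
\]
is an $\F_q$-linear polynomial over $k$. Thus $L(U)=U\ell(U^{q-1})$ with $\ell\in k[X]$ and $\ell(0)=1$. Put
\[
h(X)=X\,\ell\big(X^{(q-1)/n}\big)^n,\qquad w=L(u),\qquad s=h(x)=w^n.
\]
Then $h\equiv X\bmod X^M$ and $\kb\lau{u}=\kb\lau{w}$. By (c) and (a), $E\subset\Omega_1(u)\subset\Omega_1(w)$.

Since $L'=1$, the extension $\kb(u)/\kb(w)$ is unramified at all finite places. At a place of $E$ where $w\neq0,\infty$, the value of $u$ is finite and outside $\Sigma$. Hence $E/\kb(w)$ is unramified there, and the $f_i$ are regular there. By Lemma \ref{criterion}, the $f_i$ are sparse in $w$, and therefore in $s=w^n$. They are algebraic over $\kb(s)$, and so over $k(s)$.
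\end{proof}

\begin{remark}
No group occurs in this proposition. It shows that any $\sigma\in\No(k)\cap\Omega_\infty(t)$, of finite order or not, is conjugate by a polynomial to a sparse series: take $x=t$ and note that $h(\sigma)$ is sparse in $h(t)$.
\end{remark}

\section{Detailed method: finding admissible uniformisers}

\subsection{Admissible elements}
Fix a finite subgroup $G$ of $\Aut(k\pau{t})$. Then $G_1=G\cap\No(k)$ is a normal $p$-subgroup, and $G/G_1$ embeds in $k^*$. Let $K_0$ be the fixed field of $G_1$. There is a tower
\[
K_0\subset K_1\subset\dots\subset K_l=K
\]
of totally ramified cyclic extensions of degree $p$, each $K_i$ being a Laurent series field over $k$.

The product $z_0=\prod_{\sigma\in G_1}\sigma(t)$ is a uniformiser of $K_0$. For $\tau\in G$, the leading coefficient $\psi(\tau)=\tau'(0)^{|G_1|}$ of $z_0\circ\tau$ defines a character of $G/G_1$. As $|G/G_1|$ is prime to $p$, the element
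\[
z=\sum_{\tau\in G/G_1}\psi(\tau)^{-1}\,z_0\circ\tau
\]
is again a uniformiser of $K_0$, and $z\circ\sigma=\psi(\sigma)z$ for all $\sigma\in G$.

\begin{definition}
An element $x\in K\setminus k$ is \emph{admissible} if $x\in\Omega_1(z)$ and $z\in\Omega_\infty(x)$.
\end{definition}

Clearly $z$ is admissible, and so is any nonzero constant multiple of an admissible element.

\begin{lemma}\label{stable}
If $x$ is admissible, then $x\circ\sigma\in\Omega_\infty(x)$ for all $\sigma\in G$.
\end{lemma}

\begin{proof}
Substitution of $\sigma$ is a $\kb$-automorphism of $\kb\lau{t}$. Any extension of it to $C$ maps $\Omega_1(z)$ onto $\Omega_1(\psi(\sigma)z)=\Omega_1(z)$. So $x\circ\sigma\in\Omega_1(z)$, and $\Omega_1(z)\subset\Omega_\infty(x)$ by (a).
\end{proof}

Apart from scaling, all new admissible elements will come from the following lemma.

\begin{lemma}\label{transfer}
Let $x$ be admissible, with $z\in\Omega_n(x)$. Let $N\geq1$ be prime to $p$, let $q>1$ be a power of $p$, and let $r\in K\cap\Omega_1(x)$ satisfy $x^N\in k(r)$. Suppose that
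\[
s=x^{p^j}g^n\qquad\text{and}\qquad s^N=c\,r(1-r)^{q-1}
\]
for some $j\geq0$, $g\in k(r)^*$ and $c\in k^*$. Then $s$ is admissible.
\end{lemma}

\begin{proof}
Since $x^N\in k(r)$, the element $r$ is nonconstant, and then so is $s$. We have $s\in\Omega_1(x)\subset\Omega_1(z)$.

Choose $\rho\in C$ with $\rho^{q-1}=r$. Then $(\rho-\rho^q)^{q-1}=s^N/c$, so $\rho-\rho^q\in\Omega_\infty(s)$. By (c), $\rho$ and $r$ lie in $\Omega_\infty(s)$.

Let $\xi$ be an $n$-th root of $x$. Then $\xi^{p^j}g$ is an $n$-th root of $s$, so $\xi^{p^j}\in\Omega_\infty(s)$. Also $\xi^{Nn}=x^N\in k(r)\subset\Omega_\infty(s)$. Since $p^j$ and $Nn$ are coprime, $\xi\in\Omega_\infty(s)$. By (a), $z\in\Omega_n(x)\subset\Omega_\infty(s)$.
\end{proof}

\subsection{Density}
We use Klopsch's series \eqref{klopsch}. When $p=2$ we need a second family: for odd $N$ and $a\in k^*$, put
\[
\omega_{N,a}:=t\,\Big(1+\sum_{i\geq0}(at^N)^{2^i}\Big)^{-2/N}=t+a^2t^{2N+1}+\cdots.
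\]

\begin{lemma}\label{approx}
Let $x$ be an admissible uniformiser of $K_i$. Then $\kappa_{N,a}(x)$, and for $p=2$ also $\omega_{N,a}(x)$, is a limit of admissible uniformisers of $K_i$.
\end{lemma}

\begin{proof}
Choose $n$ with $z\in\Omega_n(x)$. Put $r=ax^N$. For the infinitely many powers $q>1$ of $p$ with $q\equiv1\bmod Nn$, put
\begin{equation}\label{moveA}
s=x(1-r)^{(q-1)/N}=\kappa_{N,a}(x)\cdot\big((1-r)^{1/N}\big)^q.
\end{equation}
Then $s^N=a^{-1}r(1-r)^{q-1}$, and $n$ divides $(q-1)/N$. So $s$ is admissible by Lemma \ref{transfer}. It is a uniformiser of $K_i$, and it tends to $\kappa_{N,a}(x)$ as $q\to\infty$.

For $p=2$, take instead $r=\sum_{j\geq0}(ax^N)^{2^j}$. Then $r(1-r)=ax^N$, so $r\in K_i\cap\Omega_1(x)$. For the infinitely many powers $q>1$ of $2$ with $q\equiv2\bmod Nn$, put
\[
s=x(1-r)^{(q-2)/N}=\omega_{N,a}(x)\cdot\big((1-r)^{1/N}\big)^q.
\]
Again $s^N=a^{-1}r(1-r)^{q-1}$, and we conclude in the same way.
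\end{proof}

Let $\mathcal M$ be the monoid generated under composition by all $\kappa_{N,a}$ and, if $p=2$, all $\omega_{N,a}$. The next lemma uses the standard formulas for commutators and squares in the Nottingham group.

\begin{lemma}\label{generate}
For every $d\geq1$ and $b\in k^*$, the monoid $\mathcal M$ contains a series $t+bt^{d+1}+O(t^{d+2})$.
\end{lemma}

\begin{proof}
If $p\nmid d$, take $\kappa_{d,db}$.

Suppose that $p$ is odd and $p\mid d$. Take Klopsch series $\sigma=t+b_1t^{d}+\cdots$ and $\tau=t+b_2t^2+\cdots$, of depths $d-1$ and $1$. They have finite order, so their inverses lie in $\mathcal M$. Expanding gives $\sigma\circ\tau-\tau\circ\sigma=(d-2)b_1b_2t^{d+1}+O(t^{d+2})$, and hence
\[
(\sigma\circ\tau)\circ(\tau\circ\sigma)^{\circ-1}=t-2b_1b_2t^{d+1}+O(t^{d+2}).
\]
The coefficient takes every value in $k^*$.

Suppose that $p=2$ and $d$ is even. Every element of $k$ is a square, so the series $\omega_{N,a}$ settle the case $d\equiv2\bmod4$. If $\sigma=t+ct^{d+1}+\cdots$ with $d$ even, then $\sigma^{\circ2}=t+c^2t^{2d+1}+O(t^{2d+2})$. The remaining cases follow by induction on the power of $2$ dividing $d$.
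\end{proof}

\begin{proposition}\label{dense}
If $K_i$ has an admissible uniformiser, then the admissible uniformisers are dense in the set of all uniformisers of $K_i$.
\end{proposition}

\begin{proof}
Let $A$ be the closure of the set of admissible uniformisers in the set of all uniformisers of $K_i$. For $\phi\in\No(k)$ the map $x\mapsto\phi(x)$ is continuous. By Lemma \ref{approx}, $\phi(A)\subset A$ for each generator $\phi$ of $\mathcal M$, and hence for all $\phi\in\mathcal M$.

Let $\pi$ be any uniformiser of $K_i$. By scaling, we find $x_1\in A$ with $x_1\equiv\pi\bmod\pi^2$. Given $x_d\in A$ with $x_d\equiv\pi\bmod\pi^{d+1}$, write $\pi=x_d+bx_d^{d+1}+\cdots$. If $b=0$, put $x_{d+1}=x_d$. Otherwise put $x_{d+1}=\phi(x_d)$, with $\phi$ as in Lemma \ref{generate}. Then $x_{d+1}\in A$ and $x_{d+1}\equiv\pi\bmod\pi^{d+2}$. So $\pi\in A$.
\end{proof}

\subsection{Climbing the tower}

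\begin{proposition}\label{climb}
If $i<l$ and $K_i$ has an admissible uniformiser, then so does $K_{i+1}$.
\end{proposition}

\begin{proof}
The extension is totally ramified and $k$ is perfect, so $K_{i+1}$ is generated by a root of $Y^p-Y=f$, where $f\in K_i$ has a pole of order $m$ prime to $p$. Extracting an $m$-th root, we write $f=a\pi^{-m}$ with $a\in k^*$ and $\pi$ a uniformiser of $K_i$. By Proposition \ref{dense} there is an admissible uniformiser $x$ of $K_i$ with $x\equiv\pi\bmod\pi^{m+2}$. Then $ax^{-m}-f$ has positive valuation, so it equals $v^p-v$ for some $v\in K_i$. Hence
\[
K_{i+1}=K_i(y),\qquad y^p-y=ax^{-m}.
\]
In $K_{i+1}$, the elements $x$ and $y$ have valuations $p$ and $-m$.

Put $N=m(p-1)$ and $r=y^{1-p}$. Then $r\in\Omega_1(x)$ has valuation $N$. Raising $y^p(1-r)=ax^{-m}$ to the power $1-p$ gives
\[
x^N=a^{p-1}r^p(1-r)^{1-p}.
\]
Choose $n$ with $z\in\Omega_n(x)$, and a power $q>1$ of $p$ with $pq\equiv1\bmod Nn$. Put $e=(pq-1)/N$, which is a multiple of $n$, and
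\begin{equation}\label{moveC}
s=x^q\Big(\frac{1-r}{r}\Big)^{e}=x^q\,(y^{p-1}-1)^e.
\end{equation}
The valuation of $s$ in $K_{i+1}$ is $pq-Ne=1$. Moreover,
\[
s^N=a^{q(p-1)}\,r^{pq}(1-r)^{q-pq}\cdot(1-r)^{pq-1}r^{1-pq}=a^{q(p-1)}\,r(1-r)^{q-1}.
\]
So $s$ is admissible by Lemma \ref{transfer}.
\end{proof}

For $p=2$ and $m=2q-1$, the uniformiser \eqref{moveC} is essentially the one that gives the sparse series of depth $2^\mu-1$ in \cite[\S10.2]{BCT}.

\subsection{Conjugating a finite group to sparse series}

\begin{theorem}\label{main}
Let $G$ be a finite subgroup of $\Aut(k\pau{t})$ and let $M\geq2$. There is $\chi\in\No(k)$ with $\chi\equiv t\bmod t^M$ such that $\chi\circ\sigma\circ\chi^{\circ-1}$ is algebraic and sparse for every $\sigma\in G$. If the elements of $G$ are algebraic over $k(t)$, then $\chi$ can be taken algebraic too.
\end{theorem}

\begin{proof}
The field $K_0$ has the admissible uniformiser $z$. By Proposition \ref{climb} and induction, $K$ has an admissible uniformiser. By Proposition \ref{dense}, it has one, say $x$, with $x\equiv t\bmod t^M$.

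By Lemma \ref{stable}, we may apply Proposition \ref{belyi} to the elements $x\circ\sigma$, $\sigma\in G$. Let $h$ be the resulting polynomial, and put $\chi=h(x)$. Each $x\circ\sigma$ is algebraic and sparse as a series in $\chi$. Hence so is $h(x\circ\sigma)=\chi\circ\sigma$, and this series is $\chi\circ\sigma\circ\chi^{\circ-1}$.

For the last claim, $z$ is a polynomial in the series $\sigma(t)$, $\sigma\in G$, and $\chi\in\Omega_1(z)$ is algebraic over $k(z)$.
\end{proof}

Together with Christol's theorem and the description \eqref{simple}, this gives the following.

\begin{corollary}\label{closed}
If $k$ is finite, every finite subgroup of $\No(k)$ is conjugate to one whose elements are all produced by sparse automata and have closed formulas. In particular, this holds for the subgroup generated by any element of finite order. \qed
\end{corollary}

\begin{remark}
Over a finite field, the proof can be carried out from Artin--Schreier equations for the tower. Each use of density involves finitely many coefficients, and each new uniformiser is an explicit algebraic function of the previous one. Elimination then gives equations for the conjugated series, and the algorithms described in \cite[\S3]{BCT} turn these into automata.
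\end{remark}

\begin{example}
We construct an admissible uniformiser for an element of order $9$ and break sequence $(1,7)$ over $\F_3$. Take
\[
\xi^3-\xi=z^{-1},\qquad y_0^3-y_0=\xi^7-\xi^5,
\]
with the automorphism $(\xi,y_0)\mapsto(\xi+1,\,y_0+\xi^2+\xi)$. The uniformiser $x_0=1/\xi$ of $K_1$ is admissible, with $z\in\Omega_1(x_0)$. Formula \eqref{moveA} with $N=2$, $a=-1$, $q=9$ gives $x=x_0(1+x_0^2)^4$, with $z\in\Omega_4(x)$. We have
\[
x^{-7}=\xi^7-\xi^5+(\xi^3-\xi)+O(x_0),
\]
so $K_2=K_1(y)$ with $y^3-y=x^{-7}$. Since $3\cdot243\equiv1\bmod14\cdot4$, Formula \eqref{moveC} gives the admissible uniformiser $x^{243}(y^2-1)^{52}$ of $K_2$.
\end{example}

\section{Some explicit formulas}

\subsection{Order $p$, arbitrary depth}
Here a single application of \eqref{moveC} is enough.

\begin{proposition}\label{orderp}
The series \eqref{formp} has order $p$, begins with $t+at^{m+1}$, and has rank at most $(p-1)\log_pq$. Every element $t+at^{m+1}+\cdots$ of order $p$ in $\No(k)$ is conjugate to it.
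\end{proposition}

\begin{proof}
Choose $c\in k^*$ with $c^{-q}=ma$. Let $\gamma$ be the automorphism $y\mapsto y-1$ of the extension of $k\lau{x}$ given by $y^p-y=cx^{-m}$. As in \eqref{moveC}, $t=x^q(y^{p-1}-1)^e$ is a uniformiser. Put $\eta=1/y$. Since $y^{p-1}-1=cx^{-m}/y$, we have
\[
\gamma(t)=t\Big(\frac{y}{y-1}\Big)^e=t(1-\eta)^{-e}.
\]
From $me=q+Q$ we get $t^m=c^qy^{-q}(y^{p-1}-1)^Q$, that is,
\[
w=mat^m=\eta(1-\eta^{p-1})^Q.
\]
Put $\theta=(1-\eta^{p-1})^{-1}$. Then $\eta=w\theta^Q$, and
\begin{equation}\label{theta}
\theta=1+\eta^{p-1}\theta=1+w^{p-1}\theta^q.
\end{equation}
Iterating \eqref{theta} shows that $\theta$ is the series in \eqref{formp}. Since $(1-\eta)^{-1}=\theta(1+\eta+\dots+\eta^{p-2})$, the series \eqref{formp} is $\gamma(t)$, and it has order $p$. It begins with $t+emat^{m+1}$, and $em\equiv1\bmod p$. The conjugacy statement now follows from Klopsch's theorem.

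By \eqref{theta}, the series is a $k[t,t^{-1}]$-linear combination of the powers $\theta^i$ with $0\leq i<q$. Each of these is a product of at most $(p-1)\log_pq$ series $\theta^{p^j}$, all of rank at most $1$.
\end{proof}

\subsection{Order $4$, break sequence $(1,2^\mu+1)$}
Formulas of order $4$ were obtained in \cite{CS,BCPS} from an elliptic curve with extra automorphisms. We use the Suzuki curves in the same way. The function $W$ and the involution $\iota$ below are classical (see \cite{HS,GKT}), but we check what we need.

\begin{proposition}\label{suzuki}
The series \eqref{form4} has order $4$, break sequence $(1,2^\mu+1)$ and rank at most $2\mu-1$. For $\mu\geq2$, every element of order $4$ in $\No(\F_2)$ with this break sequence is conjugate to it.
\end{proposition}

\begin{proof}
Call the series $\sigma$, and put $D=t^q+t$. Then $Z^q+Z=t^bD$, and the orders of $Z$ and $W$ at $t=0$ are $b+1$ and $b+q+1$. The polynomial $Y^q+Y+t^bD$ is irreducible over $\bar\F_2(t)$. Indeed, $t^{b+q}=(t^{1+b/2})^b$, so for each $c\in\F_q^*$ the element $ct^bD$ is congruent, modulo elements $f^2+f$, to a polynomial of odd degree $b+1$.

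Expanding with $t^q=t+D$, $Z^q=Z+t^bD$ and $b^2=2q$, we find
\[
W^q+W=(Z+t^{b+1})D,\qquad W^b=t^b(Z^b+t^{b+2})+Z^2=t^bW+Z(Z+t^{b+1}).
\]
These identities give
\begin{gather}
Z^qW+ZW^q=DW^b,\qquad t^qW+tW^q=DZ^b,\label{suz1}\\
W^{b+1}=tZW^b+Z^{b+2}+t^bW^2;\label{suz2}
\end{gather}
for the last one, multiply the first expression for $W^b$ by $W+tZ=Z^b+t^{b+2}$.

By \eqref{suz1}, the pair $(Z/W,t/W)$ satisfies the same equation as $(t,Z)$. So it defines an endomorphism $\iota$ of the field $\F_2(t,Z)$. By \eqref{suz2}, $\iota(W)=1/W$, so $\iota$ is an involution. The field also has the automorphism $\tau\colon(t,Z)\mapsto(t+1,Z+t+1)$ of order $4$, with
\[
\tau(W)=W+Z+1,\qquad\tau^2(t)=t,\qquad\tau^2(Z)=Z+1,\qquad\tau^2(W)=W+t+1.
\]
The automorphism $\gamma=\iota\tau\iota$ has order $4$, and
\[
\gamma(t)=\frac{t+Z+W}{1+t+W}=\sigma,\qquad\gamma(Z)=\frac{Z+W}{1+t+W},\qquad\gamma^2(t)=\frac{t+W}{1+Z+W}.
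\]
Both $\gamma(Z)$ and $Z\circ\sigma$ are solutions of $Y^q+Y=\sigma^b(\sigma^q+\sigma)$ without constant term, so they are equal. Thus $\gamma$ is substitution of $\sigma$, and $\sigma$ has order $4$. The formulas give $\sigma=t+t^2+\cdots$ and $\sigma^{\circ2}=t+t^{b+2}+\cdots$, so the break sequence is $(1,b+1)$.

Let $R=\F_2[t,t^{-1},Z]$. A maximal ideal of $R$ containing $W$ would contain $Z$ by \eqref{suz2}, and then $t^{b+2}$, which is impossible. So $W$ is a unit of $R$. Since $\tau^2$ preserves $R$, the element $1+t+W$ is a unit too, and $\sigma\in R$. Now $R$ is spanned over $\F_2[t,t^{-1}]$ by the powers $Z^i$ with $0\leq i<q$. As $Z$ has rank at most $1$, these have rank at most $\log_2q=2\mu-1$.

Finally, by a result of Lubin \cite[Thm.~2.2]{HK}, the elements of order $4$ in $\No(\F_2)$ with upper breaks $1$ and $j$, for $j\geq3$ odd, form a single conjugacy class. Here $j=2^{\mu-1}+1$.
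\end{proof}

For $\mu=1$ the formula simplifies to $Z/t^2$, which is the series of Scherr and Zieve.

\section{Series of order two and rank one}

\subsection{A restriction on the depth}
The sparse series of depth $2^\mu-1$ in \cite[\S10.2]{BCT} have rank one. We show that no other depth has this property.

\begin{proposition}\label{rankone}
An element of order $2$ and depth $m$ in $\No(\F_2)$ is conjugate to an algebraic series of rank at most $1$ if and only if $m+1$ is a power of $2$.
\end{proposition}

\begin{proof}
The `if' part is the result of \cite{BCT} just quoted. Conversely, let $\sigma$ be algebraic, of order $2$, depth $m$ and rank at most $1$. In this proof $k=\F_2$.

\textbf{Step I} (the shape of the equation). By \eqref{simple}, the support of $\sigma$ is a finite disjoint union of singletons and sets $\{\alpha_j+\beta_jq_j^\ell:\ell\geq0\}$. Here $q_j>1$ is a power of $2$, and $\alpha_j$ and $\beta_j>0$ are rationals with a common odd denominator $n$. So $\sigma$ is a polynomial plus $\sum_jt^{\alpha_j}f_j$, where $f_j^{q_j}+f_j=t^{\beta_j}$.

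The $f_j$ generate a Galois extension of $\kb(t^{1/n})$, whose automorphisms add constants to them. The conjugates of $\sigma$ over $\kb(t^{1/n})$ are therefore the elements $\sigma+\lambda$, with $\lambda$ in a finite additive subgroup $V$ of $\kb[t^{1/n},t^{-1/n}]$. As $X^n-t$ is irreducible over $\kb\lau{t}$, the series $\sigma$ has the same minimal polynomial over $\kb(t)$ and over $\kb(t^{1/n})$. So the irreducible polynomial $F\in\kb[t,X]$ with $F(t,\sigma)=0$ is
\[
F=A(t)\prod_{\lambda\in V}(X+\sigma+\lambda),\qquad A\in\kb[t].
\]
It follows that $H:=F(t,X)-F(t,0)=A(t)\prod_{\lambda\in V}(X+\lambda)$ is additive in $X$.

Since $\sigma$ has order $2$, also $F(\sigma,t)=0$. Hence $F(X,t)=cF(t,X)$ with $c^2=1$, so $F$ is symmetric. As $F(0,0)=0$, we obtain
\[
F=\sum_{i,j\geq0}c_{ij}t^{2^i}X^{2^j}+\sum_{j\geq0}b_j\big(t^{2^j}+X^{2^j}\big),\qquad c_{ij}=c_{ji},
\]
and then
\begin{equation}\label{diag}
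H(t,\sigma+t)=F(t,t)=\sum_ic_{ii}t^{2^{i+1}}.
\end{equation}
If $b_0\neq0$, the left hand side has order $m+1$, so $m+1$ is a power of $2$. It remains to exclude $b_0=0$.

\textbf{Step II} (the case $b_0=0$). Now the left hand side of \eqref{diag} has order at least $3$, so $c_{00}=0$. Put $P(t)=\sum_ic_{i0}t^{2^i}$. Then
\begin{equation}\label{partials}
\frac{\partial H}{\partial X}=P(t)=A(t)\prod_{\lambda\in V\setminus\{0\}}\lambda,\qquad\frac{\partial H}{\partial t}=P(X).
\end{equation}
So $P$ is a nonzero additive polynomial, say of order $2^a$ and degree $2^b$, with $1\leq a\leq b$. Differentiating $H(t,\lambda)=0$ gives
\[
P(t)\lambda'=P(\lambda)\qquad(\lambda\in V).
\]
Let $\lambda\in V$ be nonconstant, and let $\alpha\leq\beta$ be the least and greatest nonzero exponents occurring in it. All exponents in $P(t)\lambda'$ lie between $2^a+\alpha-1$ and $2^b+\beta-1$. If $\alpha<0$, then $P(\lambda)$ has order $2^b\alpha<\alpha$, which is outside this range. So $\alpha>0$, and the exponents $2^a\alpha$ and $2^b\beta$ occur in $P(\lambda)$. The inequalities $2^a\alpha\geq2^a+\alpha-1$ and $2^b\beta\leq2^b+\beta-1$ give $\alpha=\beta=1$.

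Thus $V\subset\kb+\kb t$. In particular $F/A\in\kb\pau{t}[X]$, and since $t$ does not divide $F$, we have $A(0)\neq0$. By \eqref{partials}, the order of $P$ is then $|V\cap\kb t|-1$, which is zero or odd. This contradicts $a\geq1$.
\end{proof}

\end{document}
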